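\documentclass{lmcs}
\usepackage{amssymb,stmaryrd}
\newcommand*\N{\mathbb{N}}
\newcommand*\nat{\mathsf{N}}
\newcommand*\two{\mathbf{2}}
\newcommand*\F[1]{\mathrm{F}_{#1}}
\newcommand*\B[1]{\mathrm{B}_{#1}}
\newcommand*\Z[1]{\mathrm{Z}_{#1}}
\newcommand*\BR{\mathrm{BR}}
\newcommand*\Ct{\mathcal{C}}
\newcommand*\Sb{\mathcal{S}}
\newcommand*\W{\mathcal{W}}
\newcommand*\Dt{\mathcal{D}}
\newcommand*\pole{\bot\mkern-11mu\bot}
\newcommand*\sem[1]{\llbracket#1\rrbracket}
\newcommand*\str[1]{\lceil#1\rceil}
\newcommand*\pair[2]{\langle#1,#2\rangle}
\newcommand*\nil{\langle\rangle}
\newcommand*\cut{{\upharpoonright}}
\newcommand*\cst[1]{\mathtt{#1}}
\newcommand*\ite[3]{\cst{if}\ #1\ \cst{then}\ #2\ \cst{else}\ #3}
\newcommand*\rk{\operatorname{rk}}
\usepackage{hyperref}

\begin{document}
\title{Bar recursion is one order of polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymorphism, system F, bar recursion, higher-order arithmetic, continuous functionals, realizability}

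\begin{abstract}
Girard's system F and Spector's bar recursion both extend G\"odel's system T to an interpretation of second-order arithmetic. We determine how they compare at all finite types, and what is gained by combining them. Let $\F n$ be the polymorphic $\lambda$-calculus of order $n$, so that $\F1$ is system T and $\F2$ is system F. We prove that adding bar recursion to $\F n$ raises its order by exactly one: up to type level 2, the resulting language defines the same functionals as $\F{n+1}$. In particular, system F with bar recursion has the strength of third-order arithmetic, and one of its terms normalizes the whole of system F. From level 3 on, $\F{n+1}$ is a proper part of $\F n$ with bar recursion, and we identify that part: it consists of the functionals that are primitive recursive in one bar recursion on sequences of numbers with a closed stopping functional. For $n=1$ this translates system F into Spector's calculus while preserving the functional defined, at every finite type. The main tool is a realizability model with a decreasing family of poles, in which Spector's original operator realizes comprehension.
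\end{abstract}
\maketitle

\section{Introduction}
G\"odel's system T can be strengthened in two ways so as to interpret second-order arithmetic. Girard~\cite{Girard} adds quantification over types and obtains system F. Spector~\cite{Spector} keeps the types simple and adds bar recursion. Both languages define exactly the provably total functions of second-order arithmetic. This coincidence concerns functions from numbers to numbers. It does not tell whether a polymorphic program that takes functionals as arguments has a bar recursive counterpart. Nor does it tell whether the two extensions are one mechanism in two forms, in which case we would expect to gain nothing by combining them.

Some parts of the comparison are known. Barendsen and Bezem~\cite{BB} built a model of system F in which a simple bar recursive minimization does not exist. In the other direction, Blot~\cite{Blot} translated each closed term of system F into a simply-typed program that computes its normal form with the BBC functional~\cite{BBC}, a variant of bar recursion. That translation is our starting point. Blot later interpreted second-order elimination directly by update recursion~\cite{Blot22}. Berger~\cite{Berger} combined the two mechanisms and proved strong normalization for system F with modified bar recursion at polymorphic types. As far as we know, neither the strength of such a combination nor the place of the polymorphic functionals among the bar recursive ones has been determined.

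We answer both questions, for every order of polymorphism. Write $\F n$ for the polymorphic calculus of order $n$, and $\B n$ for $\F n$ with Spector's bar recursion at all of its types. Our main result (theorem~\ref{Main}) states that $\B n$ and $\F{n+1}$ define the same functionals of level at most 2, namely those that are provably total in arithmetic of order $n+1$. For $n=1$ and numerical functions this is the theorem of Spector and Girard. For $n\geq2$ it is new already for numerical functions, and it shows that the two mechanisms add up. At higher types, every functional definable in $\F{n+1}$ is definable in $\B n$, and the converse fails at level 3. The difference is described exactly: $\F{n+1}$ can perform bar recursion on sequences of numbers along any \emph{closed} stopping functional of $\B n$, and above system T it can do nothing more.

The reason for the additivity is that each mechanism supplies one power set. Polymorphism interprets sets of individuals, whatever the individuals are. Bar recursion interprets comprehension for sets of numbers, whatever the defining formula is, and it allows these sets to be treated as individuals. When both are present, type variables can therefore stand for sets of sets of numbers. We make this precise with a realizability model that takes from~\cite{Blot} the treatment of sets of numbers as individuals without computational content. Realizability normally needs a stronger operator than Spector's~\cite{BBC,BO}. We avoid this by using all the poles $\{m\mid m\geq c\}$ at once, as the worlds of a Kripke model. Extracting bounds in this way is in the spirit of the bounded functional interpretation~\cite{FO} and of a remark in~\cite{Blot} on the Diller-Nahm interpretation. The matching upper bound comes from a totality model like that of~\cite{Berger}, together with the elimination of dependent choice by constructible sets.

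The last step goes from level 2 to all finite types. We unfold a polymorphic term into a well-founded tree that records its calls to its arguments, in the manner of Tait's infinite terms~\cite{Tait} and of nested sequential procedures~\cite{LN}. Realizability provides a stopping functional for this tree, and a single bar recursion evaluates it. The translation is effective but not compositional. For the converse we prove an analogue for $\F{n+1}$ of Schwichtenberg's closure theorem for system T~\cite{Schwichtenberg,OS}, by an argument related to Escard\'o's dialogue trees~\cite{Escardo}. The separation at level 3 is close to Longley's theorem~\cite{Longley} that no left-well-founded procedure computes bar recursion. We give a short direct proof for the trees that arise here.

\section{Polymorphic languages with bar recursion}
In this section we define the systems $\F n$ and $\B n$, for $n\geq1$, and the sense in which their terms define functionals.

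\subsection{Syntax}
Kinds and constructors are given by the grammars
\[
\kappa::=*\mid\kappa\to\kappa\qquad\qquad A,B::=\nat\mid X\mid A\to B\mid A\times B\mid\forall X.A\mid\lambda X.A\mid A\,B.
\]
Each variable $X$ carries a kind. Constructors are kinded as usual and identified up to $\beta$-conversion, and a \emph{type} is a constructor of kind $*$. We put $\operatorname{ord}(*)=2$ and $\operatorname{ord}(\kappa\to\kappa')=\max(\operatorname{ord}(\kappa)+1,\operatorname{ord}(\kappa'))$. In $\F n$, all variables, and all constructors other than types, have kinds of order at most $n$. Thus $\F1$ has no type variables and is system T, $\F2$ is system F with primitive numbers, and the union of the $\F n$ is $\F\omega$.

Terms are untyped $\lambda$-terms with constants. We use the abbreviations $\pair MN=\lambda z.z\,M\,N$ and $\cst p_i\,M=M\,\cst K_i$, where $\cst K_i=\lambda x_1x_2.x_i$. Types are assigned in Curry style, by the usual rules for variables, abstraction, application, pairs, projections, generalization and instantiation. The constants of $\F n$ are the numerals $m:\nat$, the successor $\cst{succ}:\nat\to\nat$, and the recursor
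\[
\cst{rec}:A\to(\nat\to A\to A)\to\nat\to A
\]
at every type $A$. The recursor also provides a conditional at every type.

System $\B n$ is $\F n$ with a further constant, at all types $A$ and $B$ of $\F n$:
\begin{multline*}
\cst{sbr}:((\nat\to A)\to\nat)\to(\nat\to(\nat\to A)\to B)\\
\to(\nat\to(\nat\to A)\to(A\to B)\to B)\to\nat\to(\nat\to A)\to B.
\end{multline*}
Its defining equation is
\begin{equation}\label{SBR}
\cst{sbr}\,y\,g\,h\,k\,p=\begin{cases}g\,k\,p&\text{if }y\,p<k,\\h\,k\,p\,(\lambda a.\cst{sbr}\,y\,g\,h\,(k+1)\,p[k\mapsto a])&\text{if }y\,p\geq k.\end{cases}
\end{equation}
The pair $(k,p)$ is a finite sequence of length $k$ together with a padding. Spector pads with zeros, but a type variable has no zero, so the padding has to be an argument. At simple types the two schemes define each other: to simulate an arbitrary padding, mark the genuine entries with a nonzero flag. So $\B1$ is Spector's calculus.

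\subsection{Continuous semantics}
Let $D$ be the standard effectively given Scott domain with $D\cong(\N+[D\to D])_\bot$. Its elements are $\bot$, the numerals and the continuous functions, and the numerals are compact and maximal. The application $d\,d'$ is $\bot$ unless $d$ is a function. For $u\in D^\N$, let $\str u$ be the function that maps the numeral $i$ to $u_i$ and everything else to $\bot$.

The constants $\cst{succ}$ and $\cst{rec}$ have their evident denotations, and return $\bot$ if their numerical argument is not a numeral. The constant $\cst{sbr}$ denotes the least solution of~\eqref{SBR}, with value $\bot$ unless $k$ and $y\,p$ are numerals. Here $p[k\mapsto a]$ is $\str u$, where $u_k=a$ and $u_i=p\,i$ for $i\neq k$. We write $\sem M_\nu$ for the denotation of $M$ under a valuation $\nu$. We also allow parameters from $D$ in terms, and omit the brackets when this causes no confusion.

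The \emph{finite types} are built from $\nat$ with $\to$. The level of $\nat$ is 0, and $\operatorname{lev}(\sigma\to\tau)=\max(\operatorname{lev}(\sigma)+1,\operatorname{lev}(\tau))$. We write $\two$ for $(\nat\to\nat)\to\nat$.

\begin{defi}[Definable functional]
We define sets $\Ct_\sigma$ and a relation $d\Vdash\Phi$, read ``$d$ represents $\Phi$''. We have $\Ct_\nat=\N$, and $m$ is represented by the numeral $m$ only. An element $d$ represents a map $\Phi:\Ct_\sigma\to\Ct_\tau$ if $d\,d'\Vdash\Phi(\Psi)$ whenever $d'\Vdash\Psi$, and $\Ct_{\sigma\to\tau}$ is the set of maps that have a representative. A closed term $M:\sigma$ \emph{defines} $\Phi\in\Ct_\sigma$ if $\sem M\Vdash\Phi$.
\end{defi}

These are the Kleene-Kreisel continuous functionals~\cite{LN}. The terms of system T define their usual values, and definability is preserved by application. Every type of level at most 2 is a T-definable retract of $\two$. If $d\str\alpha$ is a numeral for every $\alpha\in\N^\N$, then $d$ represents $\alpha\mapsto d\str\alpha$, because $\str\alpha$ is the least representative of $\alpha$.

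Finite sequences of numbers are identified with their codes. We write $|s|$ for the length of $s$, $s*x$ for its extension by $x$, $s\cut i$ for its initial segment of length $i$, and $\hat s$ for its extension by zeros. We write $\bar\alpha m$ for the first $m$ values of $\alpha$.

For $Y\in\Ct_\two$ and a finite type $\rho$, the functional $\BR^\rho(Y)$ maps $G\in\Ct_{\nat\to\rho}$ and $H\in\Ct_{\nat\to(\nat\to\rho)\to\rho}$ to the $V\in\Ct_{\nat\to\rho}$ such that
\[
V\,s=\begin{cases}G\,s&\text{if }Y(\hat s)<|s|,\\H\,s\,(\lambda x.V(s*x))&\text{otherwise.}\end{cases}
\]
This recursion is well-founded because $Y$ is continuous. By induction along it, $V\,s$ is represented by $\cst{sbr}\,y\,g\,h\,|s|\,\str{\hat s}$ whenever $y$, $g$ and $h$ represent $Y$, $\lambda kp.G(\bar pk)$ and $\lambda kp.H(\bar pk)$. So $\BR^\rho$ is definable in $\B1$.

\subsection{Totality}
All reasoning about $\cst{sbr}$ at arbitrary types will go through the following lemma.

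\begin{lem}\label{BI}
Let $y\in D$, and let $A_i\subseteq D$ for $i\in\N$. Call $p$ \emph{admissible} if $p\,i\in A_i$ for all $i$, and suppose that $y\,p$ is a numeral for every admissible $p$. For admissible $p$, put $(k+1,p[k\mapsto a])\prec(k,p)$ whenever $y\,p\geq k$ and $a\in A_k$. Then $\prec$ is well-founded.
\end{lem}
\begin{proof}
Otherwise dependent choice gives a chain $(k,p_0)\succ(k+1,p_1)\succ\cdots$. Each entry changes at most once along the chain, so the sequences $(p_j\,i)_i$ have a limit $u$, and $\str u$ is admissible. Let $m=y\str u$. By compactness, $y\str{u'}=m$ for some $u'$ that agrees with $u$ on a finite set and is $\bot$ elsewhere. For all large $j$ we have $\str{u'}\sqsubseteq p_j$, hence $y\,p_j=m<k+j$. For such $j$ the pair $(k+j,p_j)$ has no predecessor, which is a contradiction.
\end{proof}

Let $I$ be a non-empty set. Terms are interpreted in $D^I$ componentwise, and we identify an element of $D$ with the constant family. A value of kind $*$ is a subset of $D^I$, and a value of kind $\kappa\to\kappa'$ is a function from values of kind $\kappa$ to values of kind $\kappa'$. Given values for the type variables, we put
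\begin{gather*}
[\nat]=\N,\qquad[A\to B]=\{d\mid\forall d'\in[A],\ d\,d'\in[B]\},\\
[A\times B]=\{d\mid\cst p_1\,d\in[A],\ \cst p_2\,d\in[B]\},\qquad[\forall X.A]=\textstyle\bigcap_{\mathcal X}[A]_{X\mapsto\mathcal X}.
\end{gather*}
Abstraction and application of constructors are interpreted set-theoretically.

\begin{lem}\label{Total}
Let $M:A$ be a closed term of $\F n$, or a closed term of $\B n$ if $I$ is finite. Then $M\in[A]$.
\end{lem}
\begin{proof}
We prove the corresponding statement for open terms by induction on the typing derivation. The rules are sound because $\beta$-conversion holds in $D$ and $[\,\cdot\,]$ commutes with substitution. For $\cst{rec}$ we use induction on the numeral. For $\cst{sbr}$, note that when $I$ is finite the numerals are compact and maximal in $D^I$, so lemma~\ref{BI} holds there with the same proof. Let $y,g,h$ belong to the interpretations of their types, and take $A_i=[A]$. Equation~\eqref{SBR} and induction along $\prec$ give $\cst{sbr}\,y\,g\,h\,k\,p\in[B]$ for all $k\in\N$ and $p\in[\nat\to A]$.
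\end{proof}

When $I$ has two elements, an induction on $\sigma$ shows that $(d,d')\in[\sigma]$ exactly when $d$ and $d'$ represent the same functional. Hence every closed term of finite type of $\B n$ defines a functional.

\section{Arithmetic of order \texorpdfstring{$n+1$}{n+1}}
This section fixes the logic and shows that it bounds the strength of $\B n$.

\subsection{Definitions}
The theory $\Z{n+1}$ has sorts $0,\dots,n$. Sort 0 is the sort of numbers, and an object of sort $k+1$ is a set of objects of sort $k$. There are symbols for the primitive recursive functions. The atoms are equations between numerical terms and memberships $u\in Z$, and formulas are built with $\Rightarrow$, $\wedge$ and $\forall$. We write $\top$ for $0=0$, $\bot$ for $0=1$, $\neg\varphi$ for $\varphi\Rightarrow\bot$, and $\exists$ for $\neg\forall\neg$. The logic is classical. The axioms are those of equality and successor, the defining equations of the function symbols, extensionality, and induction and comprehension for all formulas. Functions and relations are coded by sets as usual. We write DC for the scheme of dependent choice for objects of sort 1, with arbitrary formulas.

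\begin{defi}
A \emph{provable bar} of $\Z{n+1}$ is a primitive recursive set $\Sb$ of finite sequences, closed under extension, such that $\Z{n+1}\vdash\forall\alpha\,\exists m\,(\bar\alpha m\in\Sb)$. A \emph{modulus} of $\Sb$ is a functional $Y\in\Ct_\two$ such that $\bar\alpha(Y\alpha)\in\Sb$ for all $\alpha$.

A functional $Y\in\Ct_\two$ is \emph{provably total} in $\Z{n+1}$ if there is a primitive recursive $h$ such that $h(\bar\alpha k)=m+1$ implies $Y\alpha=m$, and $\Z{n+1}\vdash\forall\alpha\,\exists k\,(h(\bar\alpha k)\neq0)$.
\end{defi}

A function $f:\N\to\N$ is provably total in the usual sense exactly when $\alpha\mapsto f(\alpha(0))$ is provably total in this sense.

We use two classical interpretations.
\begin{itemize}
\item Relativization to the hereditarily extensional sets interprets $\Z{n+1}$ in $\Z{n+1}$ without extensionality. It does not affect the quantifiers of sorts 0 and 1~\cite{Gandy}.
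\item Let $\mathrm{ZF}[n-1]$ be ZF without the power set axiom, with an axiom stating that $\omega$ has $n-1$ successive power sets. Then $\Z{n+1}$ interprets $\mathrm{ZF}[n-1]+(V=L)$. In this interpretation, sets are coded by well-founded trees and $\omega$ is a copy of the numbers of $\Z{n+1}$. See~\cite[chapter VII]{Simpson} for $n=1$ and~\cite{McLarty} in general.
\end{itemize}
The second one has the following well-known consequence.

\begin{lem}\label{DC}
If $h$ is primitive recursive and $\Z{n+1}+\mathrm{DC}$ proves $\forall\alpha\,\exists k\,(h(\bar\alpha k)\neq0)$, then so does $\Z{n+1}$.
\end{lem}
\begin{proof}
The theory $\mathrm{ZF}[n-1]+(V=L)$ proves the axioms of $\Z{n+1}$, with sort $k$ read as the $k$-th power set of $\omega$ (a class when $k=n$). It proves DC because it has a definable well-ordering. So it proves that the tree of sequences on whose initial segments $h$ vanishes has no infinite path, and therefore that this tree has an ordinal rank function. Now reason in $\Z{n+1}$. An infinite path through the tree would give an infinite descending sequence of ordinals of the interpretation, contradicting the well-foundedness of their codes.
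\end{proof}

\subsection{Formalizing totality}
An element of $D$ is an ideal of compact elements, hence an object of sort 1. For a fixed term $M$, the compact elements below $\sem M_\nu$ are recursively enumerable in $\nu$, and the basic properties of the model are provable in $\Z2$.

\begin{prop}\label{Upper}
Every $Y\in\Ct_\two$ that is definable in $\B n$ is provably total in $\Z{n+1}$.
\end{prop}
\begin{proof}
Let $M$ define $Y$. We formalize lemma~\ref{Total} for the typing derivation of $M$, with $I$ a singleton.

A value of kind $*$ is a set of objects of sort 1, so it has sort 2. A value of kind $\kappa_1\to\dots\to\kappa_r\to*$ is a relation between values of the kinds $\kappa_i$ and elements of $D$. By induction, values of a kind of order $j$ are therefore coded by objects of sort $j$. Since the kinds of the variables have order at most $n$, the interpretation of each constructor in the derivation is given by a formula of $\Z{n+1}$. Comprehension turns this formula into an object when the constructor instantiates a quantifier. (For $n=1$ there are no quantifiers to instantiate.) The recursor needs induction. Each use of lemma~\ref{BI} needs one instance of DC, since the pairs $(k,p)$ have sort 1.

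Thus $\Z{n+1}+\mathrm{DC}$ proves that $M\str\alpha$ is a numeral for every $\alpha$. The relation $M\str\alpha=m$ is recursively enumerable in $\alpha$, so there is a primitive recursive $h$ for which it is provably equivalent to $\exists k\,(h(\bar\alpha k)=m+1)$. We conclude by lemma~\ref{DC}.
\end{proof}

\section{Realizability}
We interpret $\Z{n+1}$ twice, once in $\F{n+1}$ and once in $\B n$. The first interpretation is essentially Girard's, in a form that we need in section~\ref{Closure}. The second is the one that gains an order. They differ only in the treatment of sets of numbers, so we present them together, with a parameter $e$. The target is $\F{n+1}$ if $e=0$, and $\B n$ if $e=1$.

\subsection{Mapping the logic into the languages}
Fix a provable bar $\Sb$ of $\Z{n+1}$, and a primitive recursive $f$ that vanishes exactly on $\Sb$. We first remove extensionality from the proof that $\Sb$ is a bar. We then add a function symbol $\mathsf a$, allowed in all axiom schemes, to be read as $m\mapsto\bar\alpha m$ for an unspecified $\alpha$. A single equation expresses that $\mathsf a(x)$ has length $x$ and that $\mathsf a(x+1)$ extends it by one entry. From this equation, comprehension and induction give an $\alpha$ such that $\mathsf a(x)=\bar\alpha x$ for all $x$. We obtain a derivation of
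\begin{equation}\label{Goal}
\neg\forall x\,\neg\,f(\mathsf a(x))=0
\end{equation}
in minimal logic, from the following axioms:
\begin{itemize}
\item equations that hold for every $\alpha$ and all values of their variables;
\item $\neg(x+1=0)$ and $x=y\Rightarrow\varphi(x)\Rightarrow\varphi(y)$;
\item induction, $\varphi(0)\Rightarrow\forall x\,(\varphi(x)\Rightarrow\varphi(x+1))\Rightarrow\forall x\,\varphi(x)$;
\item double-negation elimination, $\neg\neg\varphi\Rightarrow\varphi$;
\item comprehension, $\neg\forall Z\,\neg\forall u\,(u\in Z\Leftrightarrow\varphi(u))$, where $Z$ is not free in $\varphi$.
\end{itemize}

The sorts $k\leq e$ are called \emph{flat}, and play the role of individuals. The \emph{flat atoms} are the equations and the memberships in a variable of flat sort. Put $\kappa_1=*$ and $\kappa_{j+1}=\kappa_j\to*$. We regard a variable of sort $k>e$ as a type variable of kind $\kappa_{k-e}$. This kind has order $k-e+1\leq n+1-e$, so it is available in the target.

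Let $R$ be a fresh type variable if $e=0$, and $R=\nat$ if $e=1$. The type $\varphi^\diamond$ of a flat atom $\varphi$ is $R$. For the other formulas we put
\begin{gather*}
(u\in Z)^\diamond=\begin{cases}Z\to R&\text{if $Z$ has sort }e+1,\\Z\,u\to R&\text{if $Z$ has a higher sort,}\end{cases}\qquad
(\forall Z\,\varphi)^\diamond=\begin{cases}\varphi^\diamond&\text{if $Z$ is flat,}\\\forall Z.\varphi^\diamond&\text{otherwise,}\end{cases}\\
(\varphi\Rightarrow\psi)^\diamond=\varphi^\diamond\to\psi^\diamond,\qquad(\varphi\wedge\psi)^\diamond=\varphi^\diamond\times\psi^\diamond,\qquad(\forall x\,\varphi)^\diamond=\nat\to\varphi^\diamond.
\end{gather*}
Here $x$ is a numerical variable and $Z$ is a set variable. Note that $\varphi^\diamond$ does not depend on the numerical terms or the flat variables in $\varphi$.

\subsection{Realizability values}
A \emph{truth value} is a decreasing sequence $U_0\supseteq U_1\supseteq\cdots$ of subsets of $D$. The \emph{pole} is the truth value
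\[
\pole_c=\{m\in\N\mid m\geq c\}.
\]
Implication is defined as in a Kripke model:
\[
(U\Rightarrow U')_c=\{d\mid\forall c'\leq c\ \forall d'\in U_{c'},\ d\,d'\in U'_{c'}\}.
\]
Numerical variables range over $\N$. If $e=1$, variables of sort 1 range over the subsets of $\N$. A variable of sort $k>e$ ranges over all functions from the range of sort $k-1$ to truth values.

Fix $\alpha\in\N^\N$, which interprets $\mathsf a$. A formula with parameters has the following truth value $|\varphi|$. For a flat atom, $|\varphi|_c$ is $D$ if the atom is true and $\pole_c$ if it is false. For the other formulas,
\begin{gather*}
|u\in Z|=Z(u)\Rightarrow\pole,\qquad|\varphi\Rightarrow\psi|=|\varphi|\Rightarrow|\psi|,\\
|\varphi\wedge\psi|_c=\{d\mid\cst p_1\,d\in|\varphi|_c,\ \cst p_2\,d\in|\psi|_c\},\\
|\forall x\,\varphi|_c=\{d\mid\forall m\in\N,\ d\,m\in|\varphi(m)|_c\},\qquad|\forall Z\,\varphi|_c=\textstyle\bigcap_{Z}|\varphi(Z)|_c.
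\end{gather*}

Realizers may use two special variables, $q:\nat\to(\nat\to R)\to R$ and $l:\nat\to R$. The variable $l$ is interpreted by the identity. The variable $q$ is interpreted by
\[
q_\alpha=\lambda ik.k\,(\cst{init}\,\str\alpha\,i),
\]
where $\cst{init}$ is a term of system T that computes initial segments. So $q_\alpha\,i\,k=k\,(\bar\alpha i)$ for every numeral $i$.

We say that a term \emph{realizes} $\varphi$ if two conditions hold. First, it has type $\varphi^\diamond$ in the target, in the context made of $q$, $l$ and numerical variables of type $\nat$. Second, it belongs to $|\varphi|_c$ for all $\alpha$, all $c$ and all values of the free variables.

\subsection{Classical logic and arithmetic}
We define closed terms $\cst{dne}_\varphi$ by induction on $\varphi$:
\begin{align*}
\cst{dne}_\varphi&=\lambda h.h\,(\lambda z.z)&&\text{for a flat atom,}\\
\cst{dne}_{u\in Z}&=\lambda hz.h\,(\lambda w.w\,z)&&\text{for the other atoms,}\\
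\cst{dne}_{\psi\Rightarrow\varphi}=\cst{dne}_{\forall x\,\varphi}&=\lambda hy.\cst{dne}_\varphi\,(\lambda k.h\,(\lambda z.k\,(z\,y))),\\
\cst{dne}_{\forall Z\,\varphi}&=\lambda h.\cst{dne}_\varphi\,(\lambda k.h\,(\lambda z.k\,z)).
\end{align*}
For a conjunction, $\cst{dne}_{\varphi_1\wedge\varphi_2}$ maps $h$ to the pair of the terms $\cst{dne}_{\varphi_i}(\lambda k.h\,(\lambda z.k\,(\cst p_i\,z)))$. We also put $\cst{exf}_\varphi=\lambda r.\cst{dne}_\varphi\,(\lambda\_.r)$.

\begin{lem}
The term $\cst{dne}_\varphi$ realizes $\neg\neg\varphi\Rightarrow\varphi$, and $\cst{exf}_\varphi$ realizes $\bot\Rightarrow\varphi$.
\end{lem}
\begin{proof}
The typings are immediate. The second claim follows from the first, which we prove by induction.
\begin{itemize}
\item For a true flat atom there is nothing to prove. For a false one, the identity belongs to $|\neg\varphi|_c$.
\item Let $h\in|\neg\neg(u\in Z)|_c$, $c'\leq c$ and $z\in Z(u)_{c'}$. Then $\lambda w.w\,z\in|\neg(u\in Z)|_{c'}$, so $h$ maps it into $\pole_{c'}$.
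\item Let $h\in|\neg\neg\forall x\,\varphi|_c$ and $m\in\N$. If $c'\leq c$ and $k\in|\neg\varphi(m)|_{c'}$, then $\lambda z.k\,(z\,m)\in|\neg\forall x\,\varphi|_{c'}$. Hence $\lambda k.h\,(\lambda z.k\,(z\,m))\in|\neg\neg\varphi(m)|_c$, and the induction hypothesis applies. The remaining cases follow the same pattern.\qedhere
\end{itemize}
\end{proof}

Numerical terms are evaluated through continuations, because $\mathsf a$ is accessible only through $q$. We define $\cst{ev}_t:(\nat\to R)\to R$ by
\begin{gather*}
\cst{ev}_x=\lambda k.k\,x,\qquad\cst{ev}_{\mathsf a(t)}=\lambda k.\cst{ev}_t\,(\lambda y.q\,y\,k),\\
\cst{ev}_{g(t_1,\dots,t_r)}=\lambda k.\cst{ev}_{t_1}(\lambda y_1.\cdots\cst{ev}_{t_r}(\lambda y_r.k\,(g\,y_1\cdots y_r))),
\end{gather*}
where a primitive recursive $g$ is computed by a term of system T. If $t$ has value $m$, then $\cst{ev}_t\,k=k\,m$ for every $k\in D$.

\begin{lem}\label{Sound}
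The axioms other than comprehension are realized, and a formula derivable from realized axioms is realized.
\end{lem}
\begin{proof}
A valid equation is realized by $l\,0$, the axiom $\neg(x+1=0)$ by $\lambda z.z$, and induction by $\cst{rec}$. The equality axiom is realized by $\lambda zw.\ite{x=y}{w}{\cst{exf}_\varphi\,z}$.

To a derivation of $\varphi$ from hypotheses $\varphi_i$ we associate a term with additional variables $y_i:\varphi_i^\diamond$. We show by induction that it lies in $|\varphi|_c$ whenever each $y_i$ lies in $|\varphi_i|_c$.
\begin{itemize}
\item The rules for $\Rightarrow$ and $\wedge$ are interpreted by abstraction, application, pairs and projections. Abstraction is sound because truth values are decreasing.
\item The rules for set quantifiers leave the term unchanged. The only terms of a set sort are variables, so elimination is a renaming.
\item The introduction of $\forall x$ is interpreted by abstraction. If $M\in|\forall x\,\varphi|_c$, then $\lambda k.\cst{ev}_t\,(\lambda y.k\,(M\,y))\in|\neg\neg\varphi(t)|_c$. Applying $\cst{dne}_\varphi$ to this term interprets the elimination.\qedhere
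\end{itemize}
\end{proof}

\subsection{Realizing the axiom scheme of comprehension}
For sorts that are not flat, comprehension is realized by instantiating a type variable.

\begin{lem}\label{CompPoly}
Comprehension is realized when $Z$ has sort $k>e$.
\end{lem}
\begin{proof}
Give $Z$ the value $u\mapsto|\neg\varphi(u)|$, so that $|u\in Z|=|\neg\neg\varphi(u)|$. Correspondingly, instantiate the type variable $Z$ with $\varphi^\diamond\to R$ if $k=e+1$, and with $\lambda u.(\varphi^\diamond\to R)$ otherwise. Then the closed term $w=\pair{\cst{dne}_\varphi}{\lambda zh.h\,z}$ realizes $u\in Z\Leftrightarrow\varphi(u)$ for every $u$. So the axiom is realized by $\lambda y.y\,(\lambda\_.w)$ if $u$ is numerical, and by $\lambda y.y\,w$ otherwise.
\end{proof}

It remains to treat sets of numbers when $e=1$, in which case $R=\nat$. Let $\varphi(x)$ be any formula of $\Z{n+1}$ with the symbol $\mathsf a$. Its type may contain type variables and quantifiers, and this is where bar recursion is used polymorphically. Put $C=(\nat\to\varphi^\diamond)\times(\varphi^\diamond\to\nat)$, and define
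\begin{align*}
\cst{pad}&=\lambda i.\cst{exf}_{\bot\Leftrightarrow\varphi}\,i&&:\nat\to C,\\
\cst{em}&=\lambda h.h\,\pair{\cst{exf}_\varphi}{\lambda z.h\,\pair{\lambda\_.z}{\lambda\_.0}}&&:(C\to\nat)\to\nat,\\
\cst{comp}&=\lambda y.\cst{sbr}\,y\,(\lambda kp.y\,p)\,(\lambda kp.\cst{em})\,0\,\cst{pad}&&:((\nat\to C)\to\nat)\to\nat.
\end{align*}
The term $\cst{em}$ is the realizer of excluded middle used in~\cite{Blot}. The entries of $\cst{pad}$ are not realizers for all $c$, but the entry at position $i$ is one for $c\leq i$. Spector's stopping condition turns out to be exactly the test that makes this sufficient.

\begin{lem}\label{CompBar}
If $e=1$ and $Z$ has sort 1, then $\cst{comp}$ realizes $\neg\forall Z\,\neg\forall x\,(x\in Z\Leftrightarrow\varphi(x))$.
\end{lem}
\begin{proof}
For $i\in\N$, define a truth value $U^i$ by
\[
U^i_c=|\top\Leftrightarrow\varphi(i)|_c\cup|\bot\Leftrightarrow\varphi(i)|_c.
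\]
Let $b\in\N$ and $y\in|\forall Z\,\neg\forall x\,(x\in Z\Leftrightarrow\varphi(x))|_b$. We have to prove that $\cst{comp}\,y\in\pole_b$. We start with three observations.
\begin{enumerate}
\item[(a)] If $i\geq c$, then $\cst{pad}\,i\in U^i_c$, because $i\in\pole_c$.
\item[(b)] If $h\in(U^i\Rightarrow\pole)_c$, then $\cst{em}\,h\in\pole_c$. Indeed, for $c'\leq c$ and $z\in|\varphi(i)|_{c'}$, the pair $\pair{\lambda\_.z}{\lambda\_.0}$ lies in $|\top\Leftrightarrow\varphi(i)|_{c'}$, so $h$ maps it into $\pole_{c'}$. The outer pair in $\cst{em}\,h$ therefore lies in $|\bot\Leftrightarrow\varphi(i)|_c$.
\item[(c)] If $c\leq b$ and $p\,i\in U^i_c$ for all $i$, then $y\,p\in\pole_c$. Indeed, $p$ lies in $|\forall x\,(x\in Z\Leftrightarrow\varphi(x))|_c$ for the set $Z=\{i\mid p\,i\in|\top\Leftrightarrow\varphi(i)|_c\}$.
\end{enumerate}
By (c) with $c=0$, lemma~\ref{BI} applies to $y$ and the sets $A_i=U^i_0$.

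Write $V(k,p)$ for $\cst{sbr}\,y\,(\lambda kp.y\,p)\,(\lambda kp.\cst{em})\,k\,p$. For $c\leq b$, call $(k,p)$ \emph{$c$-good} if $p\,i\in U^i_c$ for $i<k$, and $p\,i=\cst{pad}\,i$ for $i\geq k$. By (a), such a pair satisfies $p\,i\in U^i_{\min(c,k)}$ for all $i$. So $p$ is admissible, and by (c), $y\,p$ is a numeral with
\[
y\,p\geq\min(c,k).
\]
We prove by induction along $\prec$, for all $c\leq b$ simultaneously, that $V(k,p)\in\pole_c$ whenever $(k,p)$ is $c$-good.
\begin{itemize}
\item If $y\,p<k$, then $\min(c,k)<k$, so the minimum is $c$. Hence $V(k,p)=y\,p\geq c$.
\item If $y\,p\geq k$, then $V(k,p)=\cst{em}\,h$, where $h=\lambda a.V(k+1,p[k\mapsto a])$. For $c'\leq c$ and $a\in U^k_{c'}$, the pair $(k+1,p[k\mapsto a])$ is $c'$-good and precedes $(k,p)$. So $h\,a\in\pole_{c'}$ by the induction hypothesis. This proves $h\in(U^k\Rightarrow\pole)_c$, and we conclude by (b).
\end{itemize}
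Since $(0,\cst{pad})$ is $b$-good, we get $\cst{comp}\,y=V(0,\cst{pad})\in\pole_b$.
\end{proof}

\subsection{Realizing provable bars}
All the axioms are now realized, in both interpretations. Call $d\in D$ an \emph{$\alpha$-bound} if $d$ is a numeral $m$ such that $\bar\alpha m\in\Sb$.

\begin{thm}\label{Extract}
Let $\Sb$ be a provable bar of $\Z{n+1}$. There is a closed term
\[
t:\forall R.(\nat\to(\nat\to R)\to R)\to(\nat\to R)\to R
\]
of $\F{n+1}$ such that $t\,q_\alpha\,(\lambda m.m)$ is an $\alpha$-bound for every $\alpha$. Moreover, $\Sb$ has a modulus definable in $\F{n+1}$, and a modulus definable in $\B n$.
\end{thm}
\begin{proof}
For either value of $e$, lemmas~\ref{Sound}, \ref{CompPoly} and~\ref{CompBar} give a realizer $M$ of~\eqref{Goal}. We replace any free numerical variables of $M$ by 0. Put
\[
N=\lambda xz.\cst{ev}_{f(\mathsf a(x))}\,(\lambda v.\ite{v=0}{l\,x}{z}),\qquad t=\lambda ql.M\,N.
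\]
Fix $\alpha$, and let $b$ be such that $\bar\alpha m\notin\Sb$ for all $m<b$. We claim that $N\in|\forall x\,\neg\,f(\mathsf a(x))=0|_b$. Let $m\in\N$, $c\leq b$ and $z\in|f(\mathsf a(m))=0|_c$. If $\bar\alpha m\in\Sb$, then $N\,m\,z=m\geq b\geq c$. Otherwise $N\,m\,z=z\in\pole_c$. This proves the claim, so $t\,q_\alpha\,(\lambda m.m)$ is a numeral that is at least $b$.

As this holds for every such $b$, there is a least $m$ with $\bar\alpha m\in\Sb$, and the numeral is at least $m$. It is thus an $\alpha$-bound, since $\Sb$ is closed under extension. For $e=0$ we generalize over $R$ to get the required term. In both cases, with $R=\nat$, the term $\lambda d.t\,(\lambda ik.k\,(\cst{init}\,d\,i))\,(\lambda m.m)$ defines a modulus.
\end{proof}

\begin{cor}\label{Lower}
If $Y\in\Ct_\two$ is provably total in $\Z{n+1}$, then it is definable in $\F{n+1}$ and in $\B n$. Moreover, there is a provable bar $\Sb$ such that $Y(\hat s)<|s|$ for all $s\in\Sb$.
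\end{cor}
\begin{proof}
Let $h$ witness provable totality. Let $\Sb$ consist of the sequences $s$ that have an initial segment $s'$ with $0<h(s')\leq|s|$. This is a provable bar, and for such $s$ and $s'$ we have $Y(\hat s)=h(s')-1<|s|$. If $Y'$ is a modulus of $\Sb$, then $Y\alpha$ is computed primitive recursively from $\bar\alpha(Y'\alpha)$.
\end{proof}

\section{Polymorphism at all finite types}
We now pass from type $\two$ to arbitrary finite types. We first translate $\F{n+1}$ into system T with one bar recursion. We then prove that $\F{n+1}$ is closed under such recursions, provided that the stopping functional is fixed in advance, and that this proviso cannot be dropped.

\subsection{Normalization with inputs}\label{Trees}
Fix a closed term $M$ of $\F{n+1}$ of finite type $\sigma$, and let $\Sigma$ be the finite set of subtypes of $\sigma$. For each $\tau\in\Sigma$ we take symbols $x^\tau_0,x^\tau_1,\dots$, called \emph{inputs}, which are never bound. In this subsection, terms may contain inputs but have no free variables and no occurrence of $\cst{sbr}$. Evaluation contexts and reduction are defined by
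\begin{gather*}
E::=[\,]\mid E\,P\mid\cst{succ}\,E\mid\cst{rec}\,P\,Q\,E,\\
E[(\lambda x.P)\,Q]\leadsto E[P\{Q/x\}],\qquad E[\cst{succ}\,m]\leadsto E[m+1],\\
E[\cst{rec}\,P\,Q\,0]\leadsto E[P],\qquad E[\cst{rec}\,P\,Q\,(m+1)]\leadsto E[Q\,m\,(\cst{rec}\,P\,Q\,m)].
\end{gather*}
A \emph{call} is a term $E[x^\tau_i\,Q_0\cdots Q_{r-1}]$, where $\tau=\tau_0\to\dots\to\tau_{r-1}\to\nat$. Being a numeral, being reducible and being a call are mutually exclusive, and the decomposition of a reducible term or of a call is unique.

Let $\W$ be the least set of terms with the following properties.
\begin{itemize}
\item It contains the numerals.
\item It contains every reducible term whose reduct is in $\W$.
\item It contains the call $E[x^\tau_i\,Q_0\cdots Q_{r-1}]$ provided that $E[m]\in\W$ for all $m$, and that $Q_j\,\vec z\in\W$ for all $j<r$ and all lists $\vec z$ of inputs of the argument types of $\tau_j$.
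\end{itemize}
Let $\vec x$ be a list of distinct inputs of the argument types of $\sigma$.

\begin{lem}\label{Norm}
We have $M\,\vec x\in\W$, and this is provable in $\Z{n+1}$.
\end{lem}
\begin{proof}
We use orthogonality, as in Krivine's realizability~\cite{Krivine}. For a set $\mathcal E$ of evaluation contexts, let $\mathcal E^\perp=\{P\mid\forall E\in\mathcal E,\ E[P]\in\W\}$. Values of kind $*$ are now sets of evaluation contexts, and higher kinds are interpreted by functions. We put
\begin{align*}
\|\nat\|&=\{E\mid\forall m,\ E[m]\in\W\},&\|A\to B\|&=\{E[[\,]\,Q]\mid Q\in\|A\|^\perp,\ E\in\|B\|\},\\
\|\forall X.A\|&=\textstyle\bigcup_{\mathcal X}\|A\|_{X\mapsto\mathcal X},&\|A_1\times A_2\|&=\{E[[\,]\,\cst K_i]\mid i\in\{1,2\},\ E\in\|A_i\|\}.
\end{align*}
We show by induction on typing derivations that a term of type $A$ lies in $\|A\|^\perp$ once each of its variables $x:B$ is replaced with an element of $\|B\|^\perp$.
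\begin{itemize}
\item Variables, numerals, application and projections are immediate. Abstraction and pairs use the closure of $\W$ under converse reduction. The quantifier rules hold because the orthogonal of a union is the intersection of the orthogonals.
\item If $E\in\|\nat\|$, then $E[\cst{succ}\,[\,]]\in\|\nat\|$. This gives the case of $\cst{succ}$.
\item Let $P\in\|A\|^\perp$ and $Q\in\|\nat\to A\to A\|^\perp$. Induction on $m$ gives $\cst{rec}\,P\,Q\,m\in\|A\|^\perp$. So $E[\cst{rec}\,P\,Q\,[\,]]\in\|\nat\|$ for every $E\in\|A\|$, which gives the case of $\cst{rec}$.
\end{itemize}
In particular $M\in\|\sigma\|^\perp$.

Next we prove two statements by simultaneous induction on $\tau\in\Sigma$:
\begin{enumerate}
\item[(i)] every input of type $\tau$ lies in $\|\tau\|^\perp$;
\item[(ii)] if $P\in\|\tau\|^\perp$, then $P\,\vec z\in\W$ for all inputs $\vec z$ of the argument types of $\tau$.
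\end{enumerate}
An element of $\|\tau\|$ has the form $E[[\,]\,Q_0\cdots Q_{r-1}]$, with $E\in\|\nat\|$ and $Q_j\in\|\tau_j\|^\perp$. So (i) follows from (ii) for the types $\tau_j$ and the last clause in the definition of $\W$. Statement (ii) follows from (i) for the types $\tau_j$, since $[\,]\in\|\nat\|$. Applying (ii) to $M$ gives $M\,\vec x\in\W$.

Terms and contexts are coded by numbers. So $\W$ and the values of kind $*$ have sort 1, and the values of a kind of order $j\leq n+1$ have sort $j-1\leq n$. For the fixed typing derivation of $M$, the whole argument is therefore carried out in $\Z{n+1}$, as in proposition~\ref{Upper} but without DC.
\end{proof}

The \emph{tree} of $M$ is the primitive recursive family of terms $P_s$ defined as follows. We put $P_{\nil}=M\,\vec x$.
\begin{itemize}
\item If $P_s$ is reducible, then $P_{s*j}$ is its reduct, for all $j$.
\item If $P_s$ is a call $E[x^\tau_i\,Q_0\cdots Q_{r-1}]$, then $P_{s*j}=Q_j\,\vec z_j$ for $j<r$. Here $\vec z_j$ consists of the first distinct inputs of the argument types of $\tau_j$ that do not occur in $P_s$. Furthermore $P_{s*(r+m)}=E[m]$ for all $m$.
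\item In all other cases, $P_{s*j}=P_s$.
\end{itemize}
By induction on the definition of $\W$, every branch generated by these rules from a term of $\W$ reaches a numeral, and $\Z{n+1}$ proves this. Hence, by lemma~\ref{Norm},
\[
\Sb_M=\{s\mid P_s\text{ is a numeral}\}
\]
is a provable bar of $\Z{n+1}$. In particular every $P_s$ is a numeral, a reducible term or a call.

\subsection{Evaluating the tree through bar recursion}
\begin{prop}\label{Eval}
Let $Y$ be a modulus of $\Sb_M$. There are a finite type $\rho$ and a T-definable functional $\Psi$ such that $M$ defines $\Psi(\BR^\rho(Y))$.
\end{prop}
\begin{proof}
An \emph{environment} is a tuple $\eta=(\eta^\tau)_{\tau\in\Sigma}$ with $\eta^\tau\in\Ct_{\nat\to\tau}$. It gives the value $\eta^\tau(i)$ to the input $x^\tau_i$. Let $\rho$ be the curried type of the maps from environments to numbers.

Let $G\,s\,\eta$ be $P_s$ if this term is a numeral, and 0 otherwise. We define $H\,s\,F\,\eta$ by cases.
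\begin{itemize}
\item If $P_s$ is a numeral, it is that numeral.
\item If $P_s$ is reducible, it is $F\,0\,\eta$.
\item If $P_s=E[x^\tau_i\,Q_0\cdots Q_{r-1}]$, it is $F\,(r+v)\,\eta$, where
\[
v=\eta^\tau(i)\,\Theta_0\cdots\Theta_{r-1}\qquad\text{and}\qquad\Theta_j=\lambda\vec w.F\,j\,(\eta[\vec z_j\mapsto\vec w]).
\]
\end{itemize}
Since $\Sigma$ is finite, $G$ and $H$ are T-definable. Put $V=\BR^\rho(Y)\,G\,H$. We claim that
\[
\sem{P_s}_\nu=V\,s\,\eta\qquad\text{whenever }\nu(x^\tau_i)\Vdash\eta^\tau(i)\text{ for all $\tau$ and $i$.}
\]
If $s\in\Sb_M$, both clauses for $V$ return the numeral $P_s$. For $s\notin\Sb_M$ we use induction on the well-founded tree of such sequences. We have $Y(\hat s)\geq|s|$, since otherwise an initial segment of $s$ would lie in $\Sb_M$. So $V\,s=H\,s\,F$, where $F=\lambda j.V(s*j)$.
\begin{itemize}
\item If $P_s$ is reducible, the claim follows because reduction preserves denotations.
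\item Suppose that $P_s$ is a call, and let $\vec d\Vdash\vec w$. As the inputs $\vec z_j$ are fresh, the induction hypothesis gives
\[
\sem{Q_j}_\nu\,\vec d=\sem{P_{s*j}}_{\nu[\vec z_j\mapsto\vec d]}=\Theta_j\,\vec w.
\]
Thus $\sem{Q_j}_\nu\Vdash\Theta_j$, and therefore $\sem{x^\tau_i\,Q_0\cdots Q_{r-1}}_\nu=v$. Using the induction hypothesis again, $\sem{P_s}_\nu=\sem{E[v]}_\nu=F\,(r+v)\,\eta$.
\end{itemize}
Let $\eta_0$ be the zero environment. Taking $s=\nil$, we find that $M$ defines $\lambda\vec w.V\,\nil\,(\eta_0[\vec x\mapsto\vec w])$, which is T-definable from $\BR^\rho(Y)$.
\end{proof}

\subsection{Closure under bar recursion}\label{Closure}
For the converse we use the polymorphism in $R$ of the term $t$ of theorem~\ref{Extract}. We instantiate $R$ with the type of the functional to be defined, and answer each query of $t$ by unfolding finitely many steps of the recursion.

\begin{prop}\label{Rule}
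If $Y$ is provably total in $\Z{n+1}$, then $\BR^\rho(Y)$ is definable in $\F{n+1}$ for every finite type $\rho$.
\end{prop}
\begin{proof}
By corollary~\ref{Lower}, $Y$ is definable in $\F{n+1}$, and there is a provable bar $\Sb$ such that $Y(\hat s)<|s|$ for all $s\in\Sb$. Let $t$ be the term that theorem~\ref{Extract} associates to $\Sb$. Put $R=\nat\to\rho$, and let $g:R$ and $h:\nat\to(\nat\to\rho)\to\rho$ be variables. Primitive recursion on $\max(j-|s|,0)$ defines a term $\cst{ext}:\nat\to R\to R$ such that, for numerals $j$ and $s$,
\[
\cst{ext}\,j\,r\,s=\begin{cases}g\,s&\text{if }Y(\hat s)<|s|,\\r\,s&\text{if }Y(\hat s)\geq|s|\geq j,\\h\,s\,(\lambda x.\cst{ext}\,j\,r\,(s*x))&\text{otherwise,}\end{cases}
\]
where the inner function is specified on numerals $x$. Put
\[
q_*=\lambda ik.\cst{ext}\,i\,(\lambda s.k\,(s\cut i)\,s),\qquad l_*=\lambda m.\cst{ext}\,m\,g.
\]
We show that $\lambda gh.t\,q_*\,l_*$ defines $\BR^\rho(Y)$.

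Let $g\Vdash G$ and $h\Vdash H$, and put $V=\BR^\rho(Y)\,G\,H$. An induction on $\max(j-|s|,0)$ gives the following, for any $r\in D$.
\begin{enumerate}
\item[($\dagger$)] If $r\,s'\Vdash V\,s'$ for all $s'$ that extend $s$ and satisfy $Y(\hat{s'})\geq|s'|\geq j$, then $\cst{ext}\,j\,r\,s\Vdash V\,s$.
\end{enumerate}
We apply lemma~\ref{Total} to $t$, with $I=\{*\}\cup\N^\N$. We interpret the type variable $R$ by the set $\mathcal X$ of families $(r_*,(r_\alpha)_\alpha)$ such that, for every $s$,
\[
(r_\alpha\text{ is an $\alpha$-bound for all $\alpha$ extending }s)\quad\text{implies}\quad r_*\,s\Vdash V\,s.
\]
\begin{itemize}
\item The family $(l_*,(\lambda m.m)_\alpha)$ lies in $[\nat\to R]$. Suppose that $m$ is an $\alpha$-bound for all $\alpha$ extending $s$. Then every extension $s'$ of $s$ of length at least $m$ lies in $\Sb$, so $Y(\hat{s'})<|s'|$. The hypothesis of ($\dagger$) holds vacuously, and $l_*\,m\,s\Vdash V\,s$.
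\item The family $(q_*,(q_\alpha)_\alpha)$ lies in $[\nat\to(\nat\to R)\to R]$. Let $i\in\N$ and $(k_*,(k_\alpha)_\alpha)\in[\nat\to R]$. Suppose that $q_\alpha\,i\,k_\alpha=k_\alpha(\bar\alpha i)$ is an $\alpha$-bound for all $\alpha$ extending $s$. Let $s'$ extend $s$ with $|s'|\geq i$, and put $j=s'\cut i$. Then $k_\alpha\,j$ is an $\alpha$-bound for all $\alpha$ extending $s'$. Since $(k_*\,j,(k_\alpha\,j)_\alpha)\in\mathcal X$, we get $k_*\,j\,s'\Vdash V\,s'$. By ($\dagger$), $q_*\,i\,k_*\,s\Vdash V\,s$.
\end{itemize}
Consequently the family $(t\,q_*\,l_*,(t\,q_\alpha\,(\lambda m.m))_\alpha)$ lies in $\mathcal X$. Its component at $\alpha$ is always an $\alpha$-bound, by theorem~\ref{Extract}. So $t\,q_*\,l_*\,s\Vdash V\,s$ for every $s$.
\end{proof}

\subsection{A bar recursive functional that is not polymorphic}
We measure maps $\N^\N\to\N$ by the height of their decision trees. The class $\Dt_0$ consists of the constant maps. The class $\Dt_{\delta+1}$ consists of the maps $\gamma\mapsto F_{\gamma(i)}(\gamma)$, where $i\in\N$ and $F_v\in\Dt_\delta$ for all $v$. At limit ordinals we take unions. These classes increase with $\delta$. Inductions on $\delta$ and on $\theta$, respectively, give two composition properties.
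\begin{enumerate}
\item[(A)] If $F\in\Dt_\delta$ and all $G_v\in\Dt_\zeta$, then $\gamma\mapsto G_{F(\gamma)}(\gamma)$ is in $\Dt_{\zeta+\delta}$.
\item[(B)] If $Y\in\Dt_\theta$ and all $F_i\in\Dt_\delta$, then $\gamma\mapsto Y(i\mapsto F_i(\gamma))$ is in $\Dt_{\delta\cdot\theta}$.
\end{enumerate}
We show that a polymorphic term raises the height of its argument to a fixed power at most, whereas bar recursion can exponentiate it.

\begin{lem}\label{Power}
Let $\Phi\in\Ct_{\two\to(\nat\to\nat)\to\nat}$ be definable in $\F\omega$. There is a countable ordinal $\mu$ such that $\Phi(Y)\in\Dt_{\theta^\mu}$ whenever $\theta\geq\omega$ and $Y\in\Dt_\theta$.
\end{lem}
\begin{proof}
Let $M$ define $\Phi$, and consider its tree. Put $\mu_s=0$ for $s\in\Sb_M$, and $\mu_s=(\sup_j\mu_{s*j})+1$ otherwise. These ordinals are countable. The terms $P_s$ contain the two original inputs, to which we give the values $Y$ and $\gamma$. All their other inputs have type $\nat$.

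We show by induction that, for any fixed values of these numerical inputs, the value of $P_s$ is a map of $\gamma$ that belongs to $\Dt_{\theta^{\mu_s}}$. This is clear for numerals. Otherwise let $\delta=\theta^{\sup_j\mu_{s*j}}$, and compute the value as in proposition~\ref{Eval}. A reduction, or a call to a numerical input, gives a map in $\Dt_\delta$. By (A) and (B), a call to $\gamma$ gives a map in $\Dt_{\delta+1+\delta}$, and a call to $Y$ gives a map in $\Dt_{\delta+\delta\cdot\theta}$. All these ordinals are at most $\delta\cdot\theta=\theta^{\mu_s}$. We take $\mu=\mu_{\nil}$.
\end{proof}

\begin{prop}\label{Strict}
Some functional of level 3 is definable in $\B1$ but not in $\F\omega$.
\end{prop}
\begin{proof}
Given $Y$ and $\gamma$, let $V=\BR^{\nat\to\nat}(Y)\,G\,H$, where
\[
G\,s\,j=j,\qquad H\,s\,F\,j=F\,(\gamma\,j')\,(j'+1)\quad\text{with }j'=F\,(\gamma\,j)\,(j+1).
\]
The computation of $V\,s\,j$ reads $\gamma$ consecutively from position $j$, and returns the first position that it has not read. Put $\Phi(Y)(\gamma)=\bar\gamma(V\,\nil\,0)$. This functional is definable in $\B1$. Suppose that it is definable in $\F\omega$, and let $\mu$ be given by lemma~\ref{Power}.

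Choose a countable ordinal $\varepsilon>\mu$ with $\omega^\varepsilon=\varepsilon$, and a well-ordering of $\N$ of type $\beta=\varepsilon^2$. Let $Y\alpha$ be the length of the longest strictly descending initial segment of $\alpha$. The recursion stops exactly at the sequences that are not descending. For a descending $s$, let $o(s)$ be the position of its last entry in the well-ordering, with $o(\nil)=\beta$. By induction on $o(s)$, the restriction of $Y$ to the extensions of $s$ agrees with a member of $\Dt_{o(s)+1}$. So $Y\in\Dt_{\beta+1}$, and $\Phi(Y)\in\Dt_{(\beta+1)^\mu}$.

For a finite sequence $u$, put $\rk(u)=0$ if the computation of $V\,\nil\,0$ on the extensions of $u$ reads nothing beyond $u$. Otherwise put $\rk(u)=\sup_x(\rk(u*x)+1)$. This is well defined because the computation terminates for every $\gamma$. We bound $\rk$ from both sides.
\begin{itemize}
\item \emph{If $\Phi(Y)$ agrees with a member of $\Dt_\delta$ on the extensions of $u$, then $\rk(u)\leq\omega\cdot\delta$.} We use induction on $\delta$. The output records every value that is read, so $\rk(u)=0$ if the output is constant. For a member of $\Dt_{\delta+1}$ with first query $i$, every extension of $u$ of length $\max(|u|,i+1)$ has rank at most $\omega\cdot\delta$. Hence $\rk(u)\leq\omega\cdot\delta+i+1$. The limit case is immediate.
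\item \emph{Suppose that after reading $u$ the computation starts a call $V\,s$ with $s$ descending, and that $\rk(u')\geq\zeta$ for every extension $u'$ of $u$ at which this call returns. Then $\rk(u)\geq\zeta+2^{o(s)}$.} We use induction on $o(s)$. The call reads at least one value, which settles the case $o(s)=0$. Otherwise let $x$ have position $\xi<o(s)$, and let the value read before each of the two recursive calls be $x$. By the induction hypothesis for the second call, the rank is at least $\zeta+2^\xi$ wherever the first call returns. By the induction hypothesis for the first call, $\rk(u*x)\geq\zeta+2^\xi+2^\xi=\zeta+2^{\xi+1}$. We take the supremum over $\xi$.
\end{itemize}
Applying both bounds at the root, we obtain
\[
\varepsilon^\varepsilon=2^\beta\leq\rk(\nil)\leq\omega\cdot(\beta+1)^\mu\leq\varepsilon^{1+3\cdot\mu}<\varepsilon^\varepsilon,
\]
which is a contradiction.
\end{proof}

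\subsection{Comparing the two hierarchies}
We can now put the results together.

\begin{thm}\label{Main}
Let $n\geq1$.
\begin{enumerate}
\item At levels at most 2, the systems $\B n$ and $\F{n+1}$ define the same functionals. At types $\nat\to\nat$ and $\two$, these are the ones that are provably total in $\Z{n+1}$.
\item At every finite type, each functional definable in $\F{n+1}$ is definable in $\B n$. The converse fails at level 3.
\item A functional of finite type is definable in $\F{n+1}$ if and only if it has the form $\Psi(\BR^\rho(Y))$, where $\rho$ is a finite type, $\Psi$ is definable in system T, and $Y\in\Ct_\two$ is definable in $\B n$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $M$ be a closed term of $\F{n+1}$ of finite type. By theorem~\ref{Extract}, the provable bar $\Sb_M$ has a modulus definable in $\B n$. So proposition~\ref{Eval} gives the direct implication of (3). The converse implication follows from propositions~\ref{Upper} and~\ref{Rule}.

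Since $\BR^\rho$ is definable in $\B1$, the inclusion in (2) follows from (3). It is strict by proposition~\ref{Strict}.

At type $\two$, definability in $\B n$ implies provable totality by proposition~\ref{Upper}. Provable totality implies definability in $\F{n+1}$ by corollary~\ref{Lower}, and this implies definability in $\B n$ by (2). The other types of level at most 2 are T-definable retracts of $\two$, which completes the proof of (1).
\end{proof}

\begin{cor}
\leavevmode
\begin{enumerate}
\item System F with bar recursion defines exactly the provably total functions of third-order arithmetic. It has a closed term of type $\nat\to\nat$ that maps the code of any typing derivation of system F to the code of the normal form of its term.
\item If bar recursion is added to system F at finite types only, the resulting language defines the same functionals as Spector's calculus, at every finite type.
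\item Adding bar recursion to $\F\omega$ yields no new functional of level at most 2.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) is the case $n=2$ of the theorem, together with the fact that Girard's normalization proof for system F can be carried out in $\Z3$. For (2), abstract the finitely many instances of $\cst{sbr}$ that occur in a term. This leaves a term of system F of finite type, to which the theorem applies with $n=1$. Item (3) holds because every term belongs to some $\B n$.
\end{proof}

Finally, the theorem applies to the target language of~\cite{Blot}, once $\lambda$-terms are coded by numbers. The BBC functional used there is uniform: its first argument $G$ does not receive the index being defined. This is no restriction. The original functional at value type $\sigma$, with arguments $G$ and $Y$, is obtained from the uniform one at value type $\nat\to\sigma$. We apply the latter to $\lambda ki.G\,i\,(\lambda z.k\,(\lambda\_.z))$ and $\lambda p.Y(\lambda i.p\,i\,i)$, and store each value as a constant function. Over the continuous functionals, the original BBC functional defines modified bar recursion~\cite{Powell}, which defines Spector's bar recursion~\cite{BO}. So that language defines every functional of finite type that system F defines.

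\begin{thebibliography}{99}
\bibitem{BB} E.~Barendsen and M.~Bezem. Polymorphic extensions of simple type structures. With an application to a bar recursive minimization. \emph{Annals of Pure and Applied Logic}, 79(3):221--280, 1996.
\bibitem{BBC} S.~Berardi, M.~Bezem and T.~Coquand. On the computational content of the axiom of choice. \emph{Journal of Symbolic Logic}, 63(2):600--622, 1998.
\bibitem{Berger} U.~Berger. Strong normalisation for applied lambda calculi. \emph{Logical Methods in Computer Science}, 1(2:3), 2005.
\bibitem{BO} U.~Berger and P.~Oliva. Modified bar recursion. \emph{Mathematical Structures in Computer Science}, 16(2):163--183, 2006.
\bibitem{Blot} V.~Blot. An interpretation of system F through bar recursion. In \emph{LICS}, 2017. Extended version: arXiv:1804.00731.
\bibitem{Blot22} V.~Blot. A direct computational interpretation of second-order arithmetic via update recursion. In \emph{LICS}, 2022.
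\bibitem{Escardo} M.~Escard\'o. Continuity of G\"odel's system T definable functionals via effectful forcing. \emph{Electronic Notes in Theoretical Computer Science}, 298:119--141, 2013.
\bibitem{FO} F.~Ferreira and P.~Oliva. Bounded functional interpretation. \emph{Annals of Pure and Applied Logic}, 135:73--112, 2005.
\bibitem{Gandy} R.~O. Gandy. On the axiom of extensionality, part I. \emph{Journal of Symbolic Logic}, 21(1):36--48, 1956.
\bibitem{Girard} J.-Y. Girard. \emph{Interpr\'etation fonctionnelle et \'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur}. Th\`ese d'\'Etat, Universit\'e Paris VII, 1972.
\bibitem{Krivine} J.-L. Krivine. Realizability in classical logic. \emph{Panoramas et Synth\`eses}, 27:197--229, 2009.
\bibitem{Longley} J.~Longley. Bar recursion is not computable via iteration. \emph{Computability}, 8(2):119--153, 2019.
\bibitem{LN} J.~Longley and D.~Normann. \emph{Higher-Order Computability}. Springer, 2015.
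\bibitem{McLarty} C.~McLarty. Interpreting set theory in higher order arithmetic. arXiv:1207.6357, 2012.
\bibitem{OS} P.~Oliva and S.~Steila. A direct proof of Schwichtenberg's bar recursion closure theorem. \emph{Journal of Symbolic Logic}, 83(1):70--83, 2018.
\bibitem{Powell} T.~Powell. The equivalence of bar recursion and open recursion. \emph{Annals of Pure and Applied Logic}, 165(11):1727--1754, 2014.
\bibitem{Schwichtenberg} H.~Schwichtenberg. On bar recursion of types 0 and 1. \emph{Journal of Symbolic Logic}, 44(3):325--329, 1979.
\bibitem{Simpson} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.
\bibitem{Spector} C.~Spector. Provably recursive functionals of analysis: a consistency proof of analysis by an extension of principles formulated in current intuitionistic mathematics. In \emph{Recursive Function Theory}, pages 1--27. American Mathematical Society, 1962.
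\bibitem{Tait} W.~W. Tait. Infinitely long terms of transfinite type. In \emph{Formal Systems and Recursive Functions}, pages 176--185. North-Holland, 1965.
\end{thebibliography}
\end{document}
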